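\documentclass[11pt, a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem*{claim*}{Claim}

\theoremstyle{definition}
\newtheorem{definition}{Definition}

\DeclareMathOperator{\HG}{HG}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}

\begin{document}

\title{The hat guessing number of unbalanced complete bipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
In Winkler's hat game on a graph, every vertex wears a hat of one of $q$ colours and guesses that colour from the hats of its neighbours. The hat guessing number is the largest $q$ for which a correct guess can be guaranteed. Estimating it for the complete bipartite graph $K_{m,n}$ is one of the oldest problems on this game. In this paper, we determine its order of magnitude for $n =\lceil m^\alpha \rceil$ and every fixed $\alpha > 1$ other than $2$. There is a phase transition: the hat guessing number has order $m/\log m$ for $1 < \alpha < 2$, while it is asymptotic to $m/\log\log m$ for $\alpha > 2$. More generally, it is asymptotic to $m/\log\log(m/\log n)$ whenever $n \ge m^2 \log m$ and $\log n = o(m)$. Hence a recent upper bound of Ran\dj elovi\'c is tight above the transition, and has the wrong order below it.
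\end{abstract}

\section{Introduction} \label{sec:introduction}

Hat games ask how well a team can coordinate when each of its members is missing a different piece of information. In a puzzle of Winkler \cite{Win02}, every player sees all the hats except their own, and all players guess their own colours at once. Butler, Hajiaghayi, Kleinberg and Leighton \cite{BHKL08} restricted visibility to the edges of a graph. The resulting game is understood for a few families only, such as cliques, trees \cite{BHKL08}, cycles \cite{Szc17}, and large books and windmills \cite{HIP22}. Good strategies often come from coding theory; those of this paper are related to zero-error list decoding \cite{Eli88}.

The game is defined as follows. Let $G = (V,E)$ be an undirected graph and let $[q] = \{0,\ldots,q-1\}$. A strategy gives each vertex $v$ a guessing function $f_v : [q]^{N(v)} \to [q]$. It wins if for every hat assignment $x \in [q]^V$ there is a vertex $v$ with $f_v(x_{N(v)}) = x_v$, and $G$ is called $q$-\emph{solvable} if it has a winning strategy. Solvability is preserved when we remove colours or add vertices and edges. The \emph{hat guessing number} $\HG(G)$ is the largest $q$ such that $G$ is $q$-solvable. We study the complete bipartite graph $K_{m,n}$, with $m$ players on the left and $n$ on the right. All logarithms are natural.

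Butler et al.\@ showed that these graphs have unbounded hat guessing number. Gadouleau and Georgiou \cite{GG15} proved that $\HG(K_{m,n}) \le \min\{m,n\}+1$, with equality for $n \ge m^m$. Alon, Ben-Eliezer, Shangguan and Tamo \cite{ABST20} found a strategy with $O(q \log q)$ players on the left and $O(q^2 \log^2 q)$ on the right. Very recently, Ran\dj elovi\'c \cite[Theorem 1]{Ran26} proved that if $m \le n$, $m \to \infty$ and $\log n = o(m)$, then
\begin{equation} \label{eq:ran}
	\HG(K_{m,n}) \le (1+o(1)) \frac{m}{\log\log(m/\log n)}.
\end{equation}
For $n = \lceil m^\alpha \rceil$, these results place the hat guessing number between $m^{\alpha/2 - o(1)}$ and $O(m/\log\log m)$ when $1 < \alpha < 2$, and between $\Omega(m/\log m)$ and $O(m/\log\log m)$ when $\alpha > 2$.

Our main contribution is to close both gaps. We prove that for fixed $\alpha$ and $n = \lceil m^\alpha \rceil$,
\[
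	\HG(K_{m,n}) =
	\begin{cases}
	\Theta(m/\log m) & \text{if } 1 < \alpha < 2,\\
	(1+o(1))\, m/\log\log m & \text{if } \alpha > 2.
	\end{cases}
\]
The first estimate holds throughout the range $m \exp(4\sqrt{\log m \log\log m}) \le n \le m^{2-\epsilon}$. The second is a special case of the fact that \eqref{eq:ran} is an equality as soon as $n \ge m^2 \log m$. The most delicate step is the upper bound $O(m/\log m)$, which combines a planting argument with a hypercontractive inequality in the style of Keevash, Lifshitz, Long and Minzer \cite{KLLM24}. We do not determine the order of magnitude in the nearly balanced case, nor inside the transition window $m^{2-o(1)} \le n < m^2 \log m$.

The paper has three further sections. Section~\ref{sec:large} gives a strategy which matches \eqref{eq:ran}. Section~\ref{sec:small} shows how to reach $(1-o(1))m/\log m$ colours with only $m^{1+o(1)}$ players on the right. In Section~\ref{sec:non-solvability}, we prove that this number of colours is optimal up to a constant factor until $n$ is almost quadratic.

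\section{Constructions with a large right part} \label{sec:large}

We say that a word $z \in [q]^m$ \emph{hits} a word $x \in [q]^m$ if they agree in at least one coordinate. Following \cite{GG15}, a set of words is \emph{distinguishable} if a single word hits all its members. Given guessing functions $g_1,\ldots,g_n : [q]^m \to [q]$ for the right players and an assignment $y \in [q]^n$ of their hats, let
\[
	S_y = \{ x \in [q]^m : g_j(x) \ne y_j \text{ for all } j \}.
\]

\begin{lemma}[See \cite{GG15, ABST20}] \label{lem:criterion}
The graph $K_{m,n}$ is $q$-solvable if and only if there exist $g_1,\ldots,g_n$ such that $S_y$ is distinguishable for all $y \in [q]^n$.
\end{lemma}

\begin{proof}
The guesses of the left players form a word $z(y)$, which may be any function of $y$. The right players are all wrong exactly when the left assignment lies in $S_y$. Thus the strategy wins if and only if $z(y)$ hits every member of $S_y$ for every $y$.
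\end{proof}

In both our constructions, the right players confine the left assignment to a short list of classes. They do so by guessing at random, as in \cite{ABST20}. Let $\beta(q,\ell)$ be the probability that $\ell$ independent uniform elements of $[q]$ miss some colour, and note that
\begin{equation} \label{eq:beta}
	\beta(q,\ell) \le q e^{-\ell/q}.
\end{equation}

\begin{lemma}[The list lemma] \label{lem:list}
Suppose that $[q]^m$ is partitioned into at most $N$ classes, and that every union of at most $\ell$ classes is distinguishable. If $N^\ell \beta(q,\ell)^n < 1$, then $K_{m,n}$ is $q$-solvable.
\end{lemma}

\begin{proof}
Each right player colours the classes independently and uniformly at random, and guesses the colour that they gave to the class of $x$. For a fixed set of $\ell$ classes, the probability that no player uses all $q$ colours on it is $\beta(q,\ell)^n$. We can therefore choose the colourings so that on every set of $\ell$ classes some player uses all the colours. Now $S_y$ is a union of classes on which player $j$ never uses $y_j$, for each $j$. Hence it consists of fewer than $\ell$ classes, and Lemma~\ref{lem:criterion} applies.
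\end{proof}

\begin{theorem} \label{th:large}
Let $m$ be large enough, let $n \ge m^2 \log m$, and put $w = \max\{m/\log n, e\}$. Then
\[
	\HG(K_{m,n}) \ge \left\lfloor \frac{m}{\log\log w + 5} \right\rfloor.
\]
\end{theorem}

\begin{proof}
Let $q$ denote the right hand side, let $R = \lceil 3 \log w \rceil + 6$ and let $\ell = Rq$. We have $R \le 10 \log w$, and hence $m \ge q(\log R + 2) \ge \lceil q \log R \rceil + q$.

Any set of at most $\ell$ words is distinguishable. Indeed, choose the letters of $z$ one by one, each time taking the most frequent letter in that coordinate among the words which have not been hit yet. After $\lceil q \log R \rceil$ steps at most $\ell (1-1/q)^{q \log R} \le q$ words remain, and each further step hits at least one of them. We apply the list lemma to the partition into singletons. Writing $\beta = \beta(q,\ell)$, we need to check that
\begin{equation} \label{eq:need}
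	\ell m \log q < - n \log \beta.
\end{equation}

If $n \le m^3$, then $w \ge m/(3 \log m)$ and so $R \ge 2 \log q$. By \eqref{eq:beta}, we have $\beta \le e^{-R/2}$. Thus \eqref{eq:need} follows from $2qm \log q < n$, which holds because $q \le m/5$.

If $n > m^3$, draw a Poisson number of uniform colours, with mean $\ell/2$. All colours appear with probability $(1 - e^{-R/2})^q \ge e^{-a}$, where $a = 2qe^{-R/2}$. More than $\ell$ colours are drawn with probability at most $(e/4)^{\ell/2} \le e^{-\ell/6} \le e^{-q}$. Hence $1 - \beta \ge e^{-a} - e^{-q}$. Moreover,
\[
	a \le \frac{2q}{e^3 w} \le \frac{1}{10} \min\{q, \log n\},
\]
so that $-\log \beta \ge 1 - \beta \ge e^{-a}/2 \ge n^{-1/10}/2$. The right hand side of \eqref{eq:need} is then at least $m^{27/10}/2$, while the left hand side is at most $10 m^2 \log^2 m$.
\end{proof}

Together with \eqref{eq:ran} and the bound $\HG(K_{m,n}) \le m+1$, this gives the following.

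\begin{corollary} \label{cor:large}
Let $m \to \infty$ and $n \ge m^2 \log m$. If $\log n = o(m)$, then
\[
	\HG(K_{m,n}) = (1+o(1)) \frac{m}{\log\log(m/\log n)}.
\]
If $\log n = \Omega(m)$, then $\HG(K_{m,n}) = \Theta(m)$.
\end{corollary}

\section{Constructions with a small right part} \label{sec:small}

The strategy above needs about $m^2$ right players, because they have to separate all the words in $[q]^m$. We can manage with far fewer, if we give up a logarithmic factor in the number of colours.

\begin{theorem} \label{th:small}
If $m$ is large enough and $n \ge m \exp(4 \sqrt{\log m \log\log m})$, then
\[
	\HG(K_{m,n}) \ge \left\lfloor \left(1 - \frac{3}{\log m} \right) \frac{m}{\log m} \right\rfloor.
\]
\end{theorem}

The classes will be the leaves of a shallow decision tree which reads few coordinates. We then use Hall's theorem to assign left players to the classes on the list. The notion of a heavy node below is a variant of the rank of a decision tree \cite{EH89}.

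\begin{lemma}[The tree lemma] \label{lem:tree}
Let $q \ge 3$ and $0 < \delta < 1$, and let $\ell, D, h$ be positive integers with $\ell \le (1-\delta)m$ and $\ell < D^h$. Then $[q]^m$ can be partitioned into at most $N$ classes, where
\[
	\log N \le (D \log m + \log (2h)) \left( \frac{3 \log q}{\delta} \right)^h,
\]
so that every union of at most $\ell$ classes is distinguishable.
\end{lemma}

\begin{proof}
Let $N_0 = 1$ and define recursively
\[
	a_i = D \log m + \log (2hN_i), \qquad r_i = \lceil a_i/\delta \rceil, \qquad N_{i+1} = N_i q^{r_i}.
\]
Then $a_{i+1} = a_i + r_i \log q \le 3 a_i (\log q)/\delta$, so $N = N_h$ satisfies the stated bound.

Consider the rooted tree of depth $h$ in which the children of each node at depth $i < h$ are indexed by $[q]^{r_i}$. It has $N_i$ nodes at depth $i$. Give each node $u$ at depth $i < h$ a sequence $\Gamma(u)$ of $r_i$ coordinates, chosen independently and uniformly from $\{1,\ldots,m\}$. For a set $U$ of internal nodes, let $\Gamma(U)$ be the set of coordinates which occur in their sequences.

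\begin{claim*}
With positive probability, $|\Gamma(U)| \ge \min\{D|U|, \ell\}$ for every set $U$ of internal nodes.
\end{claim*}

\begin{proof}[Proof of Claim]
For $u$ at depth $i$, let $w_u = m^D e^{-\delta r_i} \le 1/(2hN_i)$, so that $\sum_u w_u \le 1/2$. There are at most $m^{D|U|}$ sets of $\min\{D|U|,\ell\}$ coordinates, and a random coordinate lies in any given one with probability at most $1-\delta$. Hence a nonempty set $U$ fails with probability at most $\prod_{u \in U} w_u$. The sum of these products is $\prod_u (1+w_u) - 1 \le e^{1/2} - 1 < 1$.
\end{proof}

Fix such a choice. A word $x$ determines a path from the root: at a node $u$, it moves to the child indexed by the letters of $x$ along $\Gamma(u)$. Two words are in the same class if they reach the same leaf.

Take between $1$ and $\ell$ classes, and let $\mathcal{T}$ be the union of the paths from the root to their leaves. Call a node of $\mathcal{T}$ \emph{heavy} if it is a leaf or if it has at least $D$ heavy children in $\mathcal{T}$. A heavy node at depth $i$ has at least $D^{h-i}$ leaves of $\mathcal{T}$ below it, so the root is not heavy. Let $H$ be the set of heavy nodes without a heavy proper ancestor. Each of our paths contains exactly one node of $H$, whence $|H| \le \ell$. Also, every node has fewer than $D$ children in $H$. Therefore, if $H' \subseteq H$ and $U$ is the set of parents of nodes in $H'$, then
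\[
	|H'| \le \min\{D|U|, \ell\} \le |\Gamma(U)|.
\]
By Hall's theorem, we can give the nodes $v \in H$ distinct coordinates $i(v)$, where $i(v)$ occurs in the sequence of the parent of $v$. All the words which pass through $v$ have the same letter in coordinate $i(v)$; let $z_{i(v)}$ be that letter. However we complete $z$, it hits every word in the chosen classes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:small}]
Let $q$ be the claimed bound, and put
\[
	\delta = \frac{1}{\log m}, \qquad \ell = \lfloor (1-\delta) m \rfloor, \qquad t = \sqrt{\log m \log\log m}, \qquad D = \lceil e^t \rceil, \qquad h = \left\lceil \frac{\log m}{t} \right\rceil.
\]
Then $D^h \ge m > \ell$ and $(3 \log^2 m)^h = e^{(2+o(1))t}$, so the tree lemma yields a partition with $\log N \le e^{(3+o(1))t}$. Since $\ell \ge (1-2\delta)m \ge (1+\delta) q \log q$, inequality \eqref{eq:beta} gives $\beta(q,\ell) \le e^{-\delta \ell/(2q)}$. Thus the list lemma applies whenever $n > 2 q (\log N)/\delta$. This holds, as $q/\delta \le m$ and $n \ge m e^{4t}$.
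\end{proof}

\section{Non-solvability below the transition} \label{sec:non-solvability}

We now show that Theorem~\ref{th:small} gives the right order of magnitude until $n$ is almost quadratic.

\begin{theorem} \label{th:upper}
For every $0 < \epsilon \le 1$, all large enough $m$ and all $n \le m^{2-\epsilon}$,
\[
	\HG(K_{m,n}) < \frac{400\, m}{\epsilon^2 \log m}.
\]
\end{theorem}

The proof of \eqref{eq:ran} in \cite{Ran26} finds $y$ such that $S_y$ contains $O(q \log q)$ random words which form a non-distinguishable set. In our range of parameters, any set of that size is distinguishable, by the greedy argument of Section~\ref{sec:large}. We also place $O(q \log q)$ random words in $S_y$. However, we show that when $n$ is subquadratic each of them brings along a large set of other words, and that a fixed word $z$ is very unlikely to hit the whole of that set.

We assume throughout that $q > 16$. A \emph{box} is a set $B = B_1 \times \cdots \times B_m \subseteq [q]^m$ with $|B_i| \ge q/2$ for all $i$. We first measure how predictable the letters are in a given set of words.

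\begin{definition} \label{def:u}
Let $A \subseteq [q]^m$ be nonempty. For $x \in A$, let $\pi_A(i,x)$ be the proportion of the words of $A$ beginning with $x_1,\ldots,x_{i-1}$ whose next letter is $x_i$. For $\kappa > 0$ and $c \in [q]$, let
\[
	u^\kappa_A(i,c) = \frac{1}{|A|} \left| \{ x \in A : x_i = c \text{ and } \pi_A(i,x) > \kappa/q \} \right|.
\]
\end{definition}

\begin{lemma} \label{lem:predictable}
Let $A$ be a nonempty subset of a box $B$.
\begin{enumerate}
	\item If $z$ hits every word of $A$, then $\sum_i u^{16}_A(i,z_i) \ge (1 - 16/q)^m$.
	\item We have $\sum_{i,c} u^8_A(i,c) \le 3 \log(|B|/|A|)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $h_i$ be the proportion of the words of $A$ which differ from $z$ in each of the first $i$ coordinates. By splitting according to whether $\pi_A(i,x) > 16/q$, we obtain $h_{i-1} - h_i \le (16/q) h_{i-1} + u^{16}_A(i,z_i)$. Since $h_0 = 1$, it follows that $h_m \ge (1-16/q)^m - \sum_i u^{16}_A(i,z_i)$. This proves the first statement, where $h_m = 0$.

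For the second, let $x$ be uniform in $A$ and let $\pi_i$ be the conditional distribution of $x_i$ given $x_1,\ldots,x_{i-1}$. By the chain rule for entropy,
\[
	\log \frac{|B|}{|A|} = \sum_{i=1}^m \E \sum_{c \in B_i} \frac{\phi(|B_i| \pi_i(c))}{|B_i|}, \qquad \text{where } \phi(t) = t \log t - t + 1.
\]
The function $\phi$ is nonnegative, and $\phi(t) \ge t/3$ for $t \ge 4$. If $\pi_i(c) > 8/q$, then $|B_i| \pi_i(c) > 4$, so the corresponding term is at least $\pi_i(c)/3$.
\end{proof}

From now on, we fix the guessing functions $g_1,\ldots,g_n$. Let $\Omega = \{1,\ldots,n\} \times [q]$, and record the guesses on $x$ as the $n$-element set $G(x) = \{(j,g_j(x)) : 1 \le j \le n\} \subseteq \Omega$. For a box $B$ and $W \subseteq \Omega$, let
\[
	B[W] = \{x \in B : G(x) \cap W = \emptyset\}.
\]
For a finite set $U$, we denote by $U_p$ a random subset which contains each element independently with probability $p$. The next lemma plants a word and then studies its conditional distribution, a device also used in the proof of the spread lemma in \cite{MNSZ22}.

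\begin{lemma}[The planting lemma] \label{lem:planting}
Let $B$ be a box and $0 < p \le 1/2$. Let $x$ be uniform in $B$, let $P = \Omega_p$ be independent of $x$, and define $s_B(i,c) = \E\, u^8_{B[P \setminus G(x)]}(i,c)$. Then the following hold.
\begin{enumerate}
	\item We have $s_B(i,c) \le 2/q$, and $s_B(i,c) = 0$ if $c \notin B_i$.
	\item We have $\sum_{i,c} s_B(i,c) \le 6np$.
	\item For every $X \subseteq \Omega$,
	\[
		\E\, u^{16}_{B[(P \cup X) \setminus G(x)]}(i,c) \le 2^{|X|} \left( s_B(i,c) + \frac{16}{q}\, \Pr(G(x) \cap X \ne \emptyset) \right).
	\]
\end{enumerate}
\end{lemma}

\begin{proof}
All the sets $B[\cdot]$ in the statement contain $x$, so they are nonempty. Let $W = P \setminus G(x)$. For any $W_0 \subseteq \Omega$ and $x_0 \in B[W_0]$, we have
\begin{equation} \label{eq:joint}
	\Pr(x = x_0, W = W_0) = \frac{\Pr(P = W_0)}{|B| (1-p)^n}.
\end{equation}
Hence, conditionally on $W$, the word $x$ is uniform in $A := B[W]$. In particular $s_B(i,c) \le \Pr(x_i = c)$, which gives the first statement.

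By \eqref{eq:joint}, the relative entropy of $W$ with respect to $P$ equals $\E \log(|A|/|B|) - n \log(1-p)$. As this is nonnegative, we have $\E \log(|B|/|A|) \le 2np$. The second statement now follows from Lemma~\ref{lem:predictable}.

For the third, condition on $W$ and let $\gamma = \Pr(G(x) \cap X \ne \emptyset \mid W)$. For $F \subseteq X$, write $A_F = B[W \cup F]$. If $X \setminus G(x) = F$, then $B[(P \cup X) \setminus G(x)] = A_F$. This event implies $x \in A_F$, so it has conditional probability at most $|A_F|/|A|$. The conditional expectation that we need to bound is therefore at most
\begin{equation} \label{eq:sumF}
	\sum_{F \subseteq X} \frac{1}{|A|} \left| \{ x' \in A_F : x'_i = c \text{ and } \pi_{A_F}(i,x') > 16/q \} \right|.
\end{equation}
Call a prefix of length $i-1$ \emph{bad} if more than half of the words $x'' \in A$ with this prefix satisfy $G(x'') \cap X \ne \emptyset$. The proportion of the words of $A$ with a bad prefix is at most $2\gamma$. If the prefix of $x' \in A_F$ is not bad, then $\pi_{A_F}(i,x') \le 2 \pi_A(i,x')$. Thus each word $x'$ counted in \eqref{eq:sumF} has $x'_i = c$, and either satisfies $\pi_A(i,x') > 8/q$, or has a bad prefix and satisfies $\pi_A(i,x') \le 8/q$. Consequently every term in \eqref{eq:sumF} is at most $u^8_A(i,c) + 16\gamma/q$. It remains to average over $W$.
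\end{proof}

We shall choose $y$ from a random set $Y \subseteq P$, which has to be the same for all the planted words. Since $z$ may depend on $Y$, we need the bounds above to survive conditioning on $Y$, for all pairs $(i,c)$ at once. This is the purpose of the following lemma. The claim in its proof is a version of the hypercontractive inequality for global functions, and we prove it by the replacement method of \cite{KLLM24}.

For $0 < p' < p \le 1/2$ and $f : 2^U \to \mathbb{R}$, define
\[
	(T_{p,p'} f)(Y) = \E f(Y \cup Z), \qquad \text{where } Z = U_{(p-p')/(1-p')}.
\]
If $Y = U_{p'}$ is independent of $Z$, then $Y \cup Z$ is distributed as $U_p$. Note also that $T_{p',p''} T_{p,p'} = T_{p,p''}$.

\begin{lemma}[The smoothing lemma] \label{lem:smoothing}
For every even integer $r \ge 4$, there exists $\lambda > 1$ such that the following holds. Let $U$ be a finite set, $0 < p \le 1/2$ and $0 < \theta \le 1$. Suppose that $f : 2^U \to [0,1]$ satisfies $\E f(U_p \cup X) \le 4^{|X|} \theta$ for all $X \subseteq U$. Then
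\[
	\E \left[ (T_{p,p/\lambda} f)(U_{p/\lambda})^r \right] \le \theta^{r-1}.
\]
\end{lemma}

\begin{proof}
For $h : 2^U \to \mathbb{R}$, let $h_X(Q) = h(Q \cup X)$ and define
\[
	\|h\|_{s,p} = \left( \E |h(U_p)|^s \right)^{1/s}, \qquad M_{s,p}(h) = \max_{X \subseteq U} 4^{-|X|} \|h_X\|_{s,p}.
\]

\begin{claim*}
If $p \le 1/2$ and $p' = 2^{-9r} p$, then $M_{r,p'}(T_{p,p'} h) \le M_{2,p}(h)$ for every $h$.
\end{claim*}

\begin{proof}[Proof of Claim]
Write $T = T_{p,p'}$. We have $(Th)_X = T(h_X)$ and $M_{2,p}(h_X) \le 4^{|X|} M_{2,p}(h)$. So it suffices to show that $M_{2,p}(h) \le 1$ implies $\|Th\|_{r,p'} \le 1$.

Let $\sigma = p(1-p)$ and expand $h(Q) = \sum_{S \subseteq U} a_S \prod_{e \in S} (\mathbf{1}_Q(e) - p)$. For $X \subseteq U$, we have
\[
	\sum_{S \supseteq X} a_S \prod_{e \in S \setminus X} (\mathbf{1}_Q(e) - p) = \sum_{F \subseteq X} (-1)^{|X \setminus F|} h_F(Q \setminus X).
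\]
Since $U_p$ avoids $X$ with probability at least $2^{-|X|}$, each term on the right has mean square at most $2^{|X|} \|h_F\|_{2,p}^2 \le 32^{|X|}$ when $Q = U_p$. By orthogonality and the triangle inequality,
\begin{equation} \label{eq:derivative}
	\sum_{S \supseteq X} \sigma^{|S \setminus X|} a_S^2 \le 128^{|X|}.
\end{equation}

Let $Y = U_{p'}$ and $\xi_e = \mathbf{1}_Y(e) - p'$. Then $(Th)(Y) = \sum_S b_S \prod_{e \in S} \xi_e$, where $b_S = \big(\frac{1-p}{1-p'}\big)^{|S|} a_S$. We have $\E \xi_e = 0$ and $|\E \xi_e^k| \le p'$ for $k \ge 2$. Put $\delta = 2^r p'$ and let the $\omega_e$ be independent uniform signs. For any real $a$ and $b$, the binomial theorem gives
\[
	\E (a + b \xi_e)^r \le a^r + \delta (a^{r-2} b^2 + b^r) \le \E (a + b \sqrt{\delta}\, \omega_e)^r + \delta b^r.
\]
Applying this to each variable in turn, with the others held fixed, we obtain
\[
	\|Th\|_{r,p'}^r \le \sum_{X \subseteq U} \delta^{|X|}\, \E \Bigg( \sum_{S \supseteq X} b_S \prod_{e \in S \setminus X} \sqrt{\delta}\, \omega_e \Bigg)^r.
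\]
Bonami's inequality \cite{Bon70} states that $\E (\sum_S c_S \prod_{e \in S} \omega_e)^r \le (\sum_S (r-1)^{|S|} c_S^2)^{r/2}$ for all real coefficients $c_S$. Hence
\[
	\|Th\|_{r,p'}^r \le \sum_X \delta^{|X|} J_X^{r/2}, \qquad \text{where } J_X = \sum_{S \supseteq X} (r\delta)^{|S \setminus X|} a_S^2.
\]
Our choice of $p'$ ensures that $(128^r + r)\delta \le p/2 \le \sigma$. In particular, $J_X \le 128^{|X|}$ by \eqref{eq:derivative}. Therefore
\[
	\|Th\|_{r,p'}^r \le \sum_X (128^r \delta)^{|X|} J_X = \sum_S \big( (128^r + r) \delta \big)^{|S|} a_S^2 \le \sum_S \sigma^{|S|} a_S^2 \le 1. \qedhere
\]
\end{proof}

Let $p_j = 2^{-9rj} p$, $f_0 = f$ and $f_{j+1} = T_{p_j,p_{j+1}} f_j$, and write $\nu_j = M_{2,p_j}(f_j)$. Since $f$ is nonnegative, $M_{1,p_j}(f_j) = M_{1,p}(f) \le \theta$ for all $j$. H\"older's inequality gives $\|h\|_2 \le \|h\|_1^{1/3} \|h\|_4^{2/3} \le \|h\|_1^{1/3} \|h\|_r^{2/3}$, so the claim yields $\nu_{j+1} \le \theta^{1/3} \nu_j^{2/3}$. As $\nu_0 \le 1$, we obtain
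\[
	\nu_r \le \theta^{1 - (2/3)^r} \le \theta^{1 - 1/r}.
\]
One more application of the claim gives $\|f_{r+1}\|_{r,p_{r+1}} \le \nu_r$, which proves the lemma with $\lambda = 2^{9r(r+1)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:upper}]
Let $q = \lceil 400 m/(\epsilon^2 \log m) \rceil$. By Lemma~\ref{lem:criterion}, it is enough to find $y$ such that $S_y$ is not distinguishable. Fix an even integer $r \ge 120/\epsilon$, take $\lambda$ from the smoothing lemma, and put
\[
	k = m^{\epsilon/2}, \qquad p = \frac{\lambda k}{q}, \qquad t = \lceil m^{\epsilon/4} \rceil, \qquad d = \left\lfloor \frac{q}{2t} \right\rfloor, \qquad L = \left\lceil \frac{\epsilon}{8}\, q \log m \right\rceil.
\]
For large $m$, we have $m^{1-o(1)} \le q \le m$ and $p \le 1/2$.

Firstly, we choose the distribution of the planted words. Let $B^1 = [q]^m$. For $1 \le \tau \le t$, obtain $B^{\tau+1}$ from $B^\tau$ by deleting from each $B^\tau_i$ the $d$ colours $c$ with the largest values of $s_{B^\tau}(i,c)$. All these sets are boxes, since $td \le q/2$. Let
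\[
	\theta(i,c) = \frac{32}{q^2} + \frac{1}{t} \sum_{\tau=1}^t s_{B^\tau}(i,c).
\]
The term $s_{B^\tau}(i,c)$ is at most $\frac{1}{d} \sum_{c'} s_{B^\tau}(i,c')$ in every round which $c$ survives. By the planting lemma, it is at most $2/q$ in the round in which $c$ is deleted, and zero afterwards. Using the second part of that lemma, we see that for every $z \in [q]^m$,
\begin{equation} \label{eq:theta}
	\sum_{i=1}^m \theta(i,z_i) \le \frac{32m}{q^2} + \frac{6np}{d} + \frac{2m}{qt} \le m^{-\epsilon/4 + o(1)}.
\end{equation}
From now on, $\tau$ is uniform in $\{1,\ldots,t\}$ and $x$ is uniform in $B^\tau$.

Secondly, we choose the colours from which $y$ will be taken. Let
\[
	U = \{ (j,c) \in \Omega : \Pr(g_j(x) = c) \le 2/q \}.
\]
This set contains at least $q/2$ pairs for each $j$. Let $P' = (\Omega \setminus U)_p$ be independent of $(\tau,x)$, and for $Q \subseteq U$ define
\[
	f_{i,c}(Q) = \E\, u^{16}_{B^\tau[(Q \cup P') \setminus G(x)]}(i,c) \in [0,1].
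\]
If $X \subseteq U$, then $\Pr(G(x) \cap X \ne \emptyset) \le 2|X|/q$. Averaging the third part of the planting lemma over $\tau$, we thus obtain
\[
	\E f_{i,c}(U_p \cup X) \le 2^{|X|} \left( \frac{1}{t} \sum_{\tau=1}^t s_{B^\tau}(i,c) + \frac{32|X|}{q^2} \right) \le 4^{|X|} \theta(i,c).
\]
Now let $Y = U_{k/q}$. Since $m^{-2} \le \theta(i,c) \le 1$ and $r\epsilon/20 \ge 6$, the smoothing lemma and Markov's inequality show that
\begin{equation} \label{eq:Y}
	(T_{p,k/q} f_{i,c})(Y) \le m^{\epsilon/20}\, \theta(i,c)
\end{equation}
fails with probability at most $m^{-6}/\theta(i,c) \le m^{-4}$. There are at most $m^2$ pairs $(i,c)$. Moreover, by the Chernoff bound, each of the sets $Y_j = \{c : (j,c) \in Y\}$ has fewer than $k/4$ elements with probability at most $e^{-k/16}$. We can therefore fix $Y \subseteq U$ such that \eqref{eq:Y} holds for all $(i,c)$ and $|Y_j| \ge k/4$ for all $j$.

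Thirdly, we plant the words. Draw $(\tau,x)$, $P'$ and the set $Z$ from the definition of $T_{p,k/q}$ independently, and let
\[
	A = B^\tau[(Y \cup Z \cup P') \setminus G(x)].
\]
Then $\E\, u^{16}_A(i,c)$ is the left hand side of \eqref{eq:Y}. We also have $(1-16/q)^m \ge e^{-17m/q} \ge m^{-\epsilon/20}$. By Lemma~\ref{lem:predictable}, Markov's inequality, \eqref{eq:theta} and \eqref{eq:Y}, every fixed $z \in [q]^m$ satisfies
\[
	\Pr(z \text{ hits every word of } A) \le m^{\epsilon/20} \cdot m^{\epsilon/20} \cdot m^{-\epsilon/4 + o(1)} \le m^{-\epsilon/8}.
\]
Let $(x^1,A^1),\ldots,(x^L,A^L)$ be independent copies of $(x,A)$. Since $L \ge 50m/\epsilon$, the set $A^1 \cup \cdots \cup A^L$ is distinguishable with probability at most $q^m m^{-\epsilon L/8} \le m^{-5m}$.

Finally, we choose $y$. Each colour $c \in Y_j$ is missed by $g_j(x^1),\ldots,g_j(x^L)$ with probability at least $(1-2/q)^L = m^{-\epsilon/4 + o(1)}$. The occupancy numbers of independently thrown balls are negatively associated \cite{DR98}, so the probability that all the colours in $Y_j$ appear is at most the product of the individual probabilities, and hence at most
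\[
	\exp\left( - \frac{k}{4}\, m^{-\epsilon/4 + o(1)} \right) = \exp\left( -m^{\epsilon/4 + o(1)} \right).
\]
By the union bound, there is an outcome in which $A^1 \cup \cdots \cup A^L$ is not distinguishable and every $Y_j$ contains a colour $y_j$ different from $g_j(x^1),\ldots,g_j(x^L)$. For all $j$ and $l$ we then have $(j,y_j) \in Y \setminus G(x^l)$, so that $g_j(x') \ne y_j$ for every $x' \in A^l$. Thus $S_y$ contains $A^1 \cup \cdots \cup A^L$, and it is not distinguishable.
\end{proof}

Theorems \ref{th:small} and \ref{th:upper} together determine the order of magnitude below the transition.

\begin{corollary} \label{cor:small}
Fix $0 < \epsilon < 1$. If $m \to \infty$ and $m \exp(4\sqrt{\log m \log\log m}) \le n \le m^{2-\epsilon}$, then
\[
	(1-o(1)) \frac{m}{\log m} \le \HG(K_{m,n}) \le \frac{400}{\epsilon^2} \cdot \frac{m}{\log m}.
\]
\end{corollary}

We can also ask how many players are needed on the right, given the number of colours and the number of players on the left. The answer drops abruptly twice.

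\begin{corollary} \label{cor:three}
Let $n(q,m)$ be the least $n$ such that $K_{m,n}$ is $q$-solvable. For fixed $\epsilon > 0$ and $q \to \infty$,
\[
	n(q,m) =
	\begin{cases}
	\exp(q^{1+o(1)}) & \text{if } q-1 \le m \le (1-\epsilon) q \log\log q,\\
	q^{2+o(1)} & \text{if } m \ge (1+\epsilon) q \log\log q \text{ and } m = o(q \log q),\\
	q^{1+o(1)} & \text{if } m \ge (1+\epsilon) q \log q.
	\end{cases}
\]
\end{corollary}

\begin{proof}
By \cite{GG15}, we have $q - 1 \le n(q,m) \le (q-1)^{q-1}$ in all three cases. Fix $0 < \eta < 1$. In the first case, \eqref{eq:ran} shows that $\lfloor \exp(q^{1-\eta}) \rfloor$ right players are not enough. In the second, $\lceil m^2 \log m \rceil$ players are enough by Theorem~\ref{th:large}, while $\lfloor m^{2-\eta} \rfloor$ are not by Theorem~\ref{th:upper}. In the third, apply Theorem~\ref{th:small} to $\lceil (1+\epsilon) q \log q \rceil$ of the left players.
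\end{proof}

We do not know whether the lower bound in Corollary~\ref{cor:small} is asymptotically exact, nor what the order of $\HG(K_{m,m^2})$ is.

\end{document}
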